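\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrZ}{\mathscr{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\subset}{\subseteq}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Monomial quotients and total stability]
{Monomial quotients and total stability\\ on real toric varieties}
\author{Claude}
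\date{Autonomous unpublished manuscript}

\begin{abstract}
Plaumann and Scheiderer proved that the cone of non-negative
polynomials on a regular closed semi-algebraic set $S$ is totally
stable, provided that $S$ has a compatible toric completion and only
the constants are bounded on $S$. We give a short proof that uses
neither real algebra nor fans, and that applies to arbitrary sets $S$.
The argument also recovers their finite generation results for
functions of bounded growth, and it extends to spherical varieties.
\end{abstract}

\maketitle

\section*{Introduction}

If two polynomials are non-negative on $\R^n$, neither has larger
degree than their sum. On a subset $S$ of $\R^n$ this can fail badly.
A non-constant polynomial $h$ with $|h|\le1$ on $S$ gives
decompositions $1=h^{2k}+(1-h^{2k})$ into non-negative summands of
arbitrarily high degree. The cone of polynomials non-negative on $S$ is
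called \emph{totally stable} if the degree of a sum of its elements
does bound the degrees of the summands. By work of Scheiderer
\cite{sc}, this property is an obstruction to solving the moment
problem for $S$.

It is natural to ask whether the failure of total stability is always
caused by a bounded polynomial. Powers and Scheiderer \cite{pws}
obtained degree bounds for sets that are sufficiently large at
infinity. Netzer \cite[Thm.~5.4]{ne} gave a positive answer for finite
unions of tentacles, by producing a bounded monomial from a theorem of
the alternative. Mondal and Netzer \cite{mn} simplified and
strengthened his result, and showed that the answer is negative in
general, even for regular semi-algebraic sets in the plane. Plaumann
and Scheiderer \cite[Thm.~5.5]{ps2} then proved that it is positive for
every regular closed semi-algebraic subset of an affine toric variety
that admits a compatible toric completion.

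The purpose of this note is to give a simpler proof of the last result
(Theorem~\ref{main}). We keep the plan of \cite{ps2}, which is to bound
pole orders at infinity and then to count monomials. Each of the two
steps can be done directly.

(1) The bound on pole orders in \cite{ps2} is imported from
\cite[3.3--3.4]{ps1}. There one passes from $S$ to a constructible set
in the real spectrum, finds in it an ordering of the function field
compatible with the valuation of a divisor at infinity, and concludes
that poles cannot cancel in a sum. We instead evaluate the quotient of
the sum by a summand at one real point of the divisor
(Lemma~\ref{poles}). No orderings occur, and $S$ need not be
semi-algebraic.

(2) The count in \cite{ps2} uses the description of the sections of a
toric divisor by lattice points, the finite generation of the module of
these sections, and the identification of its base ring with the ring
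of bounded functions \cite[Thm.~3.8]{ps1}. We use only that among
infinitely many monomials with bounded pole orders there are two with
bounded quotient (Lemma~\ref{quotient}). The reduction to monomials
comes from a single element of the torus (Lemma~\ref{span}), so the fan
never appears.

Several ingredients are borrowed. The comparison of a summand with the
sum is taken from \cite[Lemma~1.7]{mn}. For semi-algebraic sets, the
statement of Lemma~\ref{poles} is a form of \cite[Lemma~3.5]{ps1}; our
proof adapts the familiar evaluation of a leading form at a general
point, as in \cite[Prop.~2.2]{mn}. Lemma~\ref{span} is the standard
weight decomposition for a torus. Lemma~\ref{quotient} rests on the
usual subsequence proof of Dickson's lemma, which is also the
combinatorial input in \cite[Prop.~4.5]{ps2}.

The proof is complete at Theorem~\ref{main}, and it quotes only the two
textbook facts in \ref{facts}. Section~\ref{sec:further} records what
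else the same argument gives.

\section{Inequalities and pole orders}

\begin{lab}\label{facts}
Varieties are irreducible and defined over $\R$, unless we say
otherwise. Let $V$ be a normal affine variety, and let $X$ be a
\emph{completion} of $V$, that is, a normal complete variety containing
$V$ as a dense open subset. We write $\ord_D$ for the order of
vanishing along a prime divisor $D$ of $X$, with $\ord_D(0)=\infty$.
Recall:
\begin{itemize}
\item[(i)] Since $X$ is complete, $X(\R)$ is compact in the Euclidean
topology. (It is closed in $X(\CC)$, which is compact by
\cite[I.10]{mu}.)
\item[(ii)] Since $X$ is normal, a rational function is regular outside
the finitely many prime divisors along which it has a pole
\cite[II.6.1 and II.6.3A]{ha}.
\end{itemize}

Let $S$ be any subset of $V(\R)$, let $\ol S$ be its Euclidean closure
in $X(\R)$, and let $B_V(S)$ be the ring of all $f\in\R[V]$ that are
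bounded on $S$. Let $\scrZ$ be the set of prime divisors of $X$ that
meet $\ol S$ but not $V$. They are irreducible components of
$X\setminus V$, so $\scrZ$ is finite. Hence $\R[V]$ is the ascending
union of the linear subspaces
\[
L_m\>=\>\{f\in\R[V]\colon\ord_Z(f)\ge-m\text{ for all }Z\in\scrZ\},
\qquad m\ge0.
\]
\end{lab}

\begin{dfn}[\cite{ps1,ps2}]
The completion $X$ is \emph{compatible with $S$} if every irreducible
component of $X\setminus V$ that meets $\ol S$ does so in a Zariski
dense subset of that component.
\end{dfn}

\begin{lem}\label{poles}
Let $X$ be compatible with $S$. If $f,g\in\R[V]$ satisfy $|f|\le|g|$ on
$S$, then $\ord_Z(f)\ge\ord_Z(g)$ for all $Z\in\scrZ$.
\end{lem}

\begin{proof}
Otherwise $f\ne0$, and $q=g/f$ vanishes along some $Z\in\scrZ$. Let
$X'$ be the complement in $X$ of the prime divisors other than $Z$
along which $q$ or $1/f$ has a pole. By \ref{facts}(ii), $q$ is regular
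on $X'$ and $f$ has no zero on $X'\cap V$. So $|q|\ge1$ on
$S\cap X'(\R)$, and by continuity on $\ol S\cap X'(\R)$. But
$Z\cap X'$ is open and non-empty in $Z$, so by compatibility it
contains a point of $\ol S$. At this point $q=0$, a contradiction.
\end{proof}

\section{Monomials on toric completions}

\begin{lab}\label{toric}
Now let $V$ be an affine toric variety and $X$ a toric completion of
$V$. This means that $V$ contains a split torus $T=\mathbb{G}_m^n$ as a
dense open subset, and that the action of $T$ on itself extends to an
action on $X$ that preserves $V$. Thus
$\R[V]\subset\R[T]=\R[x_1^{\pm1},\dots,x_n^{\pm1}]$. By a
\emph{monomial} we mean a function $x^\alpha$ with $\alpha\in\Z^n$.

Let $\scrD$ be the finite set of prime divisors of $X$ that are
disjoint from $T$ and meet $V\cup\ol S$. Each of them either meets $V$
or belongs to $\scrZ$. For a monomial $\chi$ we have
\begin{equation}\label{bounded}
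\ord_D(\chi)\ge0\text{ for all }D\in\scrD
\quad\Longrightarrow\quad\chi\in B_V(S).
\end{equation}
Indeed, $\chi$ is regular on $T$, so the hypothesis says that none of
its poles meets $V\cup\ol S$. By \ref{facts}, $\chi$ is then regular on
$V$ and continuous on the compact set~$\ol S$.
\end{lab}

\begin{lem}\label{span}
The space $L_m$ is spanned by monomials.
\end{lem}

\begin{proof}
Being connected, $T$ preserves each irreducible component of
$X\setminus V$. So $L_m$ is invariant under $f(x)\mapsto f(tx)$ for
every $t\in T(\R)$. Let the coordinates of $t$ be distinct prime
numbers. Then the monomials $x^\alpha$ are eigenvectors of this
operator with pairwise distinct eigenvalues $t^\alpha$. An invariant
subspace that contains $f$ therefore contains every monomial occurring
in $f$.
\end{proof}

\begin{lem}\label{quotient}
For every infinite sequence $\chi_1,\chi_2,\dots$ of monomials in
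$L_m$, there are indices $i<j$ with $\chi_j/\chi_i\in B_V(S)$.
\end{lem}

\begin{proof}
For $D\in\scrD$, the integers $\ord_D(\chi_j)$ are bounded below, by
$0$ if $D$ meets $V$ and by $-m$ if $D\in\scrZ$. A sequence of integers
that is bounded below has a non-decreasing subsequence: repeatedly
choose a smallest term among those after the last one chosen. Passing
to such a subsequence once for each $D\in\scrD$, we find $i<j$ with
$\ord_D(\chi_i)\le\ord_D(\chi_j)$ for all $D\in\scrD$. Now apply
\eqref{bounded} to $\chi_j/\chi_i$.
\end{proof}

\section{Total stability}

Let $\scrP_V(S)$ denote the cone of all $f\in\R[V]$ with $f\ge0$ on
$S$.

\begin{dfn}[{\cite[Def.~5.1]{ps2}}]
The cone $\scrP_V(S)$ is \emph{totally stable} if to each
finite-dimensional subspace $U\subset\R[V]$ there corresponds a
finite-dimensional subspace $W\subset\R[V]$ with this property: Any
elements $f_1,\dots,f_r$ of $\scrP_V(S)$ whose sum lies in $U$ belong
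to~$W$.
\end{dfn}

\begin{thm}\label{main}
Let $V$ be an affine toric variety and $S$ any subset of $V(\R)$. If
$B_V(S)=\R$ and $V$ has a toric completion compatible with $S$, then
$\scrP_V(S)$ is totally stable.
\end{thm}

\begin{proof}
Given $U$, choose $m$ with $U\subset L_m$, and put $W=L_m$. If
$f_1,\dots,f_r\in\scrP_V(S)$ have sum $g\in U$, then $0\le f_i\le g$ on
$S$, so $f_i\in W$ by Lemma~\ref{poles}. The quotient of two different
monomials is not constant, so it does not lie in $B_V(S)$. By
Lemma~\ref{quotient}, $W$ contains only finitely many monomials, and
these span $W$ by Lemma~\ref{span}.
\end{proof}

Theorem 5.5 of \cite{ps2} is the case where $S$ is semi-algebraic and
equal to the closure of its interior. For the consequence concerning
the moment problem, see \cite[Thm.~5.2]{ps2}.

\begin{example}
Let $V=\A^2$ with coordinates $x,y$, let $X=\PP^1\times\PP^1$, and let
\[
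S\>=\>\bigl([-1,1]\times\R\bigr)\cup\bigl(\R\times A\bigr)
\]
for a non-empty set $A\subset[-1,1]$. A polynomial bounded on the strip
lies in $\R[x]$, so $B_V(S)=\R$. Both divisors at infinity meet
$\ol S$, and $L_m$ consists of the polynomials of degree at most $m$ in
each variable. If $A$ is infinite, for instance a Cantor set, then $X$
is compatible with $S$ and the theorem applies. If $A=\{0\}$, then
$\ol S$ meets the divisor $x=\infty$ in one point only, and the
identities $y^2=x^{2k}y^2+(1-x^{2k})y^2$ show that total stability
fails (cf.\ \cite[Example~1.5(5)]{mn}).
\end{example}

\section{Further consequences}\label{sec:further}

The three lemmas also give the finite generation statements in
\cite[Prop.~2.10 and Cor.~4.6]{ps2}, where $L_m$ is denoted by
$L_{X,m}(S)$.

\begin{cor}
Let $V$ be an affine toric variety, and let $X$ be a toric completion
compatible with $S\subset V(\R)$.
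\begin{itemize}
\item[(a)] The algebra $B_V(S)$ equals $L_0$ and is spanned by the
monomials $\chi$ with $\ord_D(\chi)\ge0$ for all $D\in\scrD$. It is
finitely generated.
\item[(b)] Each $L_m$ is a finitely generated $B_V(S)$-module.
\end{itemize}
\end{cor}

\begin{proof}
(a) Let $E$ be the span of these monomials. Lemma~\ref{poles} with
constant $g$ gives $B_V(S)\subset L_0$, Lemma~\ref{span} gives
$L_0\subset E$, and \eqref{bounded} gives $E\subset B_V(S)$. The maps
$\alpha\mapsto\ord_D(x^\alpha)$ are integral linear forms, so the
exponents occurring in $E$ are the lattice points of a rational
polyhedral cone. These form a finitely generated monoid, by Gordan's
lemma \cite[Prop.~1.2.17]{cls}.

(b) Clearly $L_m$ is an $L_0$-module. If it were not finitely
generated, Lemma~\ref{span} would yield an infinite sequence of
monomials in $L_m$, none of which lies in the submodule generated by
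its predecessors. This contradicts Lemma~\ref{quotient}.
\end{proof}

The proof of Lemma~\ref{quotient} uses nothing about the $\chi_j$
beyond the fact that they lie in $L_m$ and are units on a common dense
open set. As is customary for spherical varieties (see \cite{pe}), we
can therefore replace monomials by highest weight vectors. The
resulting statement includes the case of non-split tori.

\begin{prop}
Let $X$ be a completion of a normal affine variety $V$, compatible with
$S\subset V(\R)$. Suppose that a connected reductive complex group $G$
acts on $X_\CC$, preserving $V_\CC$, and that a Borel subgroup $H$ of
$G$ has a dense orbit $\Omega$. If $B_V(S)=\R$, then $\scrP_V(S)$ is
totally stable.
\end{prop}

\begin{proof}
By Lemma~\ref{poles}, it again suffices to show that $L_m$ has finite
dimension. Let $L\subset\CC[V]$ consist of the functions of order at
least $-m$ along every component of $Z_\CC$, for all $Z\in\scrZ$. Then
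$L$ contains $L_m\otimes\CC$, and it is $G$-invariant since $G$ is
connected. As $G$ is reductive, $L$ is a direct sum of
finite-dimensional simple $G$-modules, each of which contains an
$H$-eigenvector.

If $\dim L=\infty$, we obtain linearly independent $H$-eigenvectors
$\chi_1,\chi_2,\dots$ in $L$. Their zero sets are $H$-invariant, so
they are units on the open orbit $\Omega\subset V_\CC$. Their orders
are at least $-m$ along each of the finitely many prime divisors in
$X_\CC\setminus\Omega$ that meet $V_\CC\cup\ol S$. Passing to
subsequences as in Lemma~\ref{quotient}, we find $i<j$ such that no
pole of $\chi_j/\chi_i$ meets $V_\CC\cup\ol S$. This quotient is a
non-constant element of $\CC[V]$ that is bounded on $S$. Its real and
imaginary parts lie in $B_V(S)=\R$, a contradiction.
\end{proof}

\end{document}
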